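# A short proof that Hamel spaces are distal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gehret and Nell proved that the theory $T_{\mathrm{Ham}}$ of dense, independent Hamel spaces over an ordered field is distal. We give a short proof from the axioms. One induction shows that every term is monotone near the inserted point of an indiscernible sequence, which settles quantifier-free formulas. A two-case embedding argument then eliminates quantifiers. We use no distality criterion for expansions, no previously known distal theory, and no extension theory of valued vector spaces.

## 1. Introduction

Distal theories were introduced by Simon [S]. Hieronymi and Nell [HN] showed that $(\mathbb R;+,<,H)$ is not distal when $H$ is a dense $\mathbb Q$-basis of $\mathbb R$. Gehret and Nell obtained a distal expansion of this structure from the following theorem. The definitions are in Section 2.

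**Theorem** (Gehret–Nell [GN, §4.3 and Theorem 5.1]). *For every ordered field $C$, the theory $T_{\mathrm{Ham}}$ is consistent, has quantifier elimination, is complete, and is distal.*

### The previous proof

The only earlier proof I know is the one in [GN]. It applies the distality criterion of Hieronymi and Nell [HN, Theorem 2.1], in the form given by Gehret and Kaplan [GK, 2.6]. Besides the criterion itself, it requires:

1. quantifier elimination and distality for an auxiliary theory of vector spaces with independent orders, using the distality of o-minimal theories;
2. a bound on the number of new values in a finite-dimensional extension;
3. four lemmas on indiscernible sequences, one of which classifies linear terms taking values in the value set, followed by a case analysis;
4. quantifier elimination for $T_{\mathrm{Ham}}$, through three extension constructions: new values, pseudolimits of pseudo-Cauchy sequences, and enlarged residue spaces.

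Further general criteria have appeared since, in [ACGZ, Proposition 7.1] and [O, §2]. These also deduce distality from that of auxiliary structures.

### What is new

The contribution of this paper is a simpler proof of the whole theorem.

* **The criterion and items 1–3 are replaced by one induction on terms** (Section 3). Near the inserted point, every term is a translate of an indiscernible sequence. It is therefore monotone in both orders, so its sign cannot change at that point alone.
* **Item 4 is proved directly** (Section 4). The pseudolimit and residue cases are replaced by one explicit interval between two neighbouring parameters.

The only outside tools are compactness, saturated models, and the textbook embedding test for quantifier elimination. Sections 5 and 6 write out two routine matters, the choice of index set and the existence of models, so that no result of [GN] is assumed.

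Several ingredients have precedents. The use of convexity, and the removal of a parameter from a valuation by subtracting two members of the sequence, appear in [GN, Lemmas 5.4 and 5.5]; see also [GK, §4]. Formula (1) below is an additive form of what Okura [O] calls *variable separation*, for which he cites a similar argument of Lambotte and Point. The point here is that the additive form gives monotonicity at once, so no criterion is needed. Case 1 in Section 4 and the valuation in Section 6 are as in [GN].

## 2. Definitions

Fix an ordered field $C$. Let $G$ be a $C$-vector space with two total orders $<_0$ and $<_1$, each making it an ordered $C$-vector space. Put $G_\infty=G\cup\{\infty\}$, with $\infty$ largest in both orders. A **Hamel space** is such a $G$ with a map $v:G\to G_\infty$ satisfying, for $x,y\in G$ and $\lambda\in C^\times$:

* **Valuation:** $v(x)=\infty$ iff $x=0$; $\;v(\lambda x)=v(x)$; and $v(x+y)\ge_0\min_0(v(x),v(y))$.
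* **Convexity:** if $0\le_1x\le_1y$, then $v(x)\ge_0v(y)$.
* **Idempotence and positivity:** if $x\ne0$, then $v(v(x))=v(x)>_10$.

By a *value* of the space we mean an element $v(x)$ with $x\in G\setminus\{0\}$. The space is **dense** if every open $<_0$-interval contains a value. It is **independent** if every open $<_0$-interval meets every open $<_1$-interval. Intervals have distinct endpoints in $G\cup\{\pm\infty\}$.

We regard a Hamel space as a structure on $G_\infty$ in the language with $0,\infty,+,v,<_0,<_1$ and a function symbol for each scalar. An operation returns $\infty$ whenever one of its arguments is $\infty$. The theory $T_{\mathrm{Ham}}$ axiomatizes the dense, independent Hamel spaces.

A complete theory is **distal** if the following holds in all its models. Let $(a_i)_{i\in I}$ be an indiscernible sequence of finite tuples, where $I=I_1+(c)+I_2$ with $I_1,I_2$ infinite. If $(a_i)_{i\ne c}$ is indiscernible over a set $B$, then so is $(a_i)_{i\in I}$.

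We use two elementary facts about $x,y\in G$.

> **(A)** If $v(x)<_0v(y)$, then $v(x+y)=v(x)$, and $x+y$ has the same $<_1$-sign as $x$.
>
> **(B)** If $x,y\ge_10$, then $v(x+y)=\min_0(v(x),v(y))$.

For the equality in (A), apply the valuation inequality to $x+y$ and to $x=(x+y)-y$. For the sign, convexity gives $|y|<_1|x|$, with absolute values taken in $<_1$. For (B), combine the valuation inequality with convexity applied to $x,y\le_1x+y$.

## 3. Terms along an indiscernible sequence

**Proposition 1.** *In any Hamel space, let $(a_i)_{i\in\mathbb Q}$ be an indiscernible sequence of finite tuples, and suppose that $(a_i)_{i\ne0}$ is indiscernible over a finite tuple $b$. Then all the $a_i$, including $a_0$, have the same quantifier-free type over $b$.*

*Proof.* For a term $t(x,y)$ write $t_i=t(a_i,b)$. The sequence $(t_i)_{i\ne0}$ is indiscernible. Call $t$ *separated* if there are

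* a term $s(x)$ with parameters from the tuples $a_j$, $j\neq0$,
* an element $d\in G_\infty$, and
* an open interval $U\subseteq\mathbb Q$ containing $0$,

such that
$$t_i=s(a_i)+d\qquad\text{for all }i\in U. \tag{1}$$
We always shrink $U$ so that it omits the finitely many indices of the parameters of $s$. Below, "monotone" means weakly increasing or weakly decreasing.

**Step 1.** *Suppose $t$ is separated and $k\in\{0,1\}$. Then $(t_i)_{i\in U}$ is $<_k$-monotone, and all the $t_i$, $i\in\mathbb Q$, lie in the same one of the sets*
$$\{g\in G:g<_k0\},\qquad\{0\},\qquad\{g\in G:g>_k0\},\qquad\{\infty\}.$$

The sequence $(s(a_i))_{i\in U}$ is indiscernible, hence monotone, and adding $d$ preserves weak inequalities. This gives the first assertion. By indiscernibility, the $t_i$ with $i\ne0$ lie in the same one of the four sets. That set is $<_k$-convex, so by monotonicity it also contains $t_0$.

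**Step 2.** *Every term is separated.*

Variables and constants are separated: take $d=0$ for a coordinate of $x$, and $s=0$ otherwise. Sums and scalar multiples of separated terms are separated, after intersecting the intervals. It remains to treat $v(t)$, where $t$ satisfies (1).

If $v(t_i)$ is constant on $U$, then $v(t)$ is separated, using the zero term and this constant. Suppose it is not constant. By Step 1, the $t_i$ with $i\in U$ are then nonzero elements of $G$, have the same $<_1$-sign, and are $<_1$-monotone. By convexity, $(v(t_i))_{i\in U}$ is $<_0$-monotone.

A monotone nonconstant sequence on $U$ is also nonconstant on $U\setminus\{0\}$. By indiscernibility, $(v(t_i))$ is therefore strictly monotone on $U\setminus\{0\}$. Since $\mathbb Q$ is dense, it is strictly monotone on $U$.

Choose $j\in U\setminus\{0\}$ on the side of $0$ where the values are larger. For all $i\in U$ with $|i|<|j|$ we have $v(t_i)<_0v(t_j)$. Hence (A) and (1) give
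$$v(t_i)=v(t_i-t_j)=v\big(s(a_i)-s(a_j)\big).$$
Thus $v(t)$ is separated, using the term $v(s(x)-s(a_j))$ and the constant $0$.

**Step 3.** Consider an atomic formula $t=t'$ or $t<_kt'$. Its truth at $(a_i,b)$ is determined by which of $t_i,t'_i$ equal $\infty$ and, if neither does, by the signs of $t_i-t'_i$. Steps 1 and 2, applied to $t$, $t'$ and $t-t'$, show that these data do not depend on $i$. ∎

## 4. Quantifier elimination

We use the standard test (see [M, Proposition 4.3.28], together with Zorn's lemma). A theory in a language with a constant has quantifier elimination if, for all models $M,N$ with $N$ being $|M|^+$-saturated, every embedding into $N$ of a proper substructure of $M$ extends to a strictly larger substructure.

**Proposition 2.** *$T_{\mathrm{Ham}}$ has quantifier elimination.*

*Proof.* Take $M,N$ and an embedding as in the test. Its domain has the form $A\cup\{\infty\}$, where $A$ is a vector subspace. Identify $A$ with its image. It suffices to find vectors $x\in M\setminus A$ and $y\in N$ such that, for every $a\in A$:

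> $(*)$ The vectors $x-a$ and $y-a$ have the same $<_0$-sign and the same $<_1$-sign. Their values are either the same element of $A$, or are $x$ and $y$ respectively.

Indeed, every vector in $(A+Cx)\setminus A$ is a nonzero multiple of some $x-a$. So $(*)$ implies that $(A+Cx)\cup\{\infty\}$ is a substructure and that $a+\lambda x\mapsto a+\lambda y$ embeds it in $N$.

**Case 1: some value $x$ of $M$ is not in $A$.** By density and saturation, $N$ has a value $y$ in the same $<_0$-cut of $A$ as $x$. We have $v(x)=x>_10$ and $v(y)=y>_10$. Let $a\in A$. Since $v(a)\in A\cup\{\infty\}$, there are two possibilities, and (A) applies to each.

* If $v(a)<_0x,y$, then $x-a$ and $y-a$ both have value $v(a)$ and the $<_1$-sign of $-a$.
* If $v(a)>_0x,y$, then both are $<_1$-positive, with values $x$ and $y$ respectively.

This proves $(*)$.

**Case 2: every value of $M$ is in $A$.** Take any vector $x\notin A$. Since $v(x-a)\in A$, we can ensure $(*)$ by formulas in $y$ with parameters from $A$, prescribing the two signs and the value of $y-a$. By saturation, it suffices to satisfy these for all $a$ in a finite set $F\subseteq A$.

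By density, $M$ has a value $\gamma<_0v(x)$. Then $\gamma\in A$, and $-\gamma<_1x<_1\gamma$ by (A). After adding $\pm\gamma$ to $F$, let $p<_1x<_1q$ be the two $<_1$-neighbours of $x$ in $F$. Put
$$\alpha=v(x-p),\qquad\beta=v(q-x).$$
Negating $x$, $F$ and the required $y$ if necessary, assume $\alpha\ge_0\beta$. By (B), $v(q-p)=\beta$. Set
$$e=\min\nolimits_1(\alpha,\;q-p)\in A.$$
As $v(\alpha)=\alpha>_10$, we have $e>_10$, and convexity gives $v(e)=\max_0(\alpha,\beta)=\alpha$.

By independence, choose a vector $y\in N$ in the same $<_0$-cut of $F$ as $x$, with
$$p+e/3\;<_1\;y\;<_1\;p+e/2.$$
Since $e\le_1q-p$, we also have $(q-p)/2<_1q-y<_1q-p$. Hence $p<_1y<_1q$, and convexity gives
$$v(y-p)=\alpha,\qquad v(q-y)=\beta.$$
Every $a\in F$ satisfies $a\le_1p$ or $a\ge_1q$, so $x-a$ and $y-a$ have the same $<_1$-sign. By (B), their values agree too:
$$
\begin{aligned}
v(y-a)&=\min\nolimits_0(\alpha,v(p-a))=v(x-a)&&\text{if }a\le_1p,\\
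v(a-y)&=\min\nolimits_0(\beta,v(a-q))=v(a-x)&&\text{if }a\ge_1q.
\end{aligned}
$$
This proves $(*)$ on $F$. ∎

## 5. Completeness and distality

All models of $T_{\mathrm{Ham}}$ share the substructure $\{0,\infty\}$, so by Proposition 2 they are elementarily equivalent. Propositions 1 and 2 together give:

> **(D)** If $(a_i)_{i\in\mathbb Q}$ is indiscernible and $(a_i)_{i\ne0}$ is indiscernible over a finite tuple $b$, then $\operatorname{tp}(a_0/b)=\operatorname{tp}(a_1/b)$.

For any complete theory, (D) is a standard restatement of distality [GK, Lemma 2.4]. Here is the argument.

Let $(a_i)_{i\in I}$, $c$ and $B$ be as in the definition of distality, and let $b$ be a finite tuple from $B$. For finite $K\subseteq I$, write $a_K$ for the concatenation of the $a_i$, $i\in K$, in increasing order of index. Fix a finite $K$ containing $c$. The tuples $a_{K'}$ with $|K'|=|K|$ and $c\notin K'$ have a common type $\pi$ over $b$. We must show that $a_K$ realizes $\pi$.

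The set $K$ divides $I\setminus K$ into finitely many gaps. Choose infinite gaps $J_1\subseteq I_1$ and $J_2\subseteq I_2$. Let $L_0$ be the part of $K$ between them, so that $c\in L_0$. Given $n$, choose blocks
$$L_{-n}<\dots<L_{-1}\ \text{ in }J_1,\qquad L_1<\dots<L_n\ \text{ in }J_2,$$
each of size $|L_0|$, and put $K_m=(K\setminus L_0)\cup L_m$.

The finite sequence $(a_{K_m})_{|m|\le n}$ is indiscernible, and its middle term is $a_K$. Since $c\notin K_m$ for $m\ne0$, the other terms form a $b$-indiscernible sequence of realizations of $\pi$. As $n$ is arbitrary, compactness gives a $\mathbb Q$-indexed sequence with the same properties and with $a_K$ at index $0$. By (D), $a_K$ realizes $\pi$. This proves distality.

## 6. Existence of models

It remains to check consistency for every $C$.

**A dense basis.** Start with the ordered vector space $G_0=C$ and the basis $\{1\}$. Given $G_n$, adjoin one point in each interval $(a,b)$ with $a<b$ in $G_n$, so that the new points are linearly independent over $G_n$. Such an ordered extension exists by compactness. Indeed, finitely many of these conditions only ask for a point in a product of infinite intervals that avoids finitely many nontrivial affine equations, and this can be found in $G_n$.

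Let $G_{n+1}$ be the span of $G_n$ and the new points, and add those points to the basis. The union is an ordered vector space $(G,<_0)$ with a dense basis $H$.

**The model.** Let $(G,<_0)$ be any nonzero ordered $C$-vector space with a dense basis $H$. For $x\ne0$, let $v(x)$ be the $<_0$-least basis vector occurring in $x$, and declare $x>_10$ if its coefficient is positive. Put $v(0)=\infty$. These are the lexicographic order and its usual convex valuation. For $h\in H$ we have $v(h)=h>_10$, so $G$ is a dense Hamel space.

For independence it suffices to consider bounded intervals, with endpoints $a<_0b$ and $p<_1q$. Put $m=(p+q)/2$ and $\gamma=v(q-p)$. Choose $h\in H$ so large that $h>_0\gamma$ and $a-m+h>_0\gamma$. Then choose $h'\in H$ with
$$a-m+h\;<_0\;h'\;<_0\;b-m+h.$$
The vector $z=m+h'-h$ satisfies $a<_0z<_0b$. Also $v(z-m)>_0\gamma$, so (A) gives $p<_1z<_1q$. Thus we have a model of $T_{\mathrm{Ham}}$, and the theorem is proved. ∎

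Taking $C=\mathbb Q$ and $G=\mathbb R$ recovers Gehret and Nell's distal expansion of $(\mathbb R;+,<,H)$, with $H$ defined as the set of values.

## References

Numbered references to [ACGZ], [GK], [GN] and [O] follow the arXiv versions.

[ACGZ] M. Aschenbrenner, A. Chernikov, A. Gehret and M. Ziegler, *Distality in valued fields and related structures*, Trans. Amer. Math. Soc. 375 (2022). arXiv:2008.09889.

[GK] A. Gehret and E. Kaplan, *Distality for the asymptotic couple of the field of logarithmic transseries*, Notre Dame J. Form. Log. 61 (2020). arXiv:1802.05732.

[GN] A. Gehret and T. Nell, *Hamel spaces and distal expansions*, J. Symb. Log. 85 (2020). arXiv:1811.12603.

[HN] P. Hieronymi and T. Nell, *Distal and non-distal pairs*, J. Symb. Log. 82 (2017). arXiv:1511.00130.

[M] D. Marker, *Model Theory: An Introduction*, Graduate Texts in Mathematics 217, Springer, 2002.

[O] K. Okura, *Distal expansions of the integers and the $p$-adic fields*, preprint, 2026. arXiv:2603.19786.

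[S] P. Simon, *Distal and non-distal NIP theories*, Ann. Pure Appl. Logic 164 (2013), 294–318.
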